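\documentclass[11pt,a4paper]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\DNL}{\mathrm{DNL}}

\title{Efficient House Monotone Approval Rules\\ as Apportionment by Lot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how proportional an apportionment based on approval ballots can be if it is required to be house monotone and Pareto optimal. The answer is that one can do as well as by drawing the seats independently at random, and no better. Consider a group of voters who approve a common party, make up a fraction $\sigma$ of the electorate, and are thus entitled to $\ell=h\sigma$ of the $h$ seats. We show that no such rule that is proportional in the limit of large houses guarantees the group a higher average satisfaction than the mean of the lowest $\sigma$-fraction of the binomial distribution $\Bin(h,\sigma)$. We then construct a deterministic rule that attains this bound asymptotically as $\sigma\to0$, with the correct leading constant. In particular, a group needs about $\ln(1/\sigma)$ quotas to be sure of a first seat, and a group with many more quotas can lose about $\sqrt{2\ell\ln(1/\sigma)}$ seats. If either of the two requirements is dropped, one quota suffices for a first seat.
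\end{abstract}

\section{Introduction}

When a parliament is elected from party lists, a single method of counting meets three basic demands at once. The D'Hondt method is \emph{proportional}: each party obtains at least the integer part of its exact share of the seats. It is \emph{house monotone}: enlarging the parliament never costs a party a seat, so the Alabama paradox does not occur \citep{BY82}. And it is \emph{Pareto optimal}: no reshuffling of the seats benefits some voters and harms none. The last demand is rarely stated, because it is met almost automatically when each voter supports one party.

This changes when voters may approve several parties or candidates. \citet{BLS18} showed that Proportional Approval Voting (PAV), its sequential variant, and Phragm\'en's load-minimizing rule all reduce to the D'Hondt method on party-list profiles. One would like to know how many of the virtues of that method survive outside these profiles. The natural first place to ask is the model of \emph{approval-based apportionment} of \citet{BGPSW24}, in which voters approve sets of parties and a party can fill any number of seats. In this model, any two of the three demands can be met. PAV is Pareto optimal and satisfies \emph{extended justified representation} (EJR), the standard analogue of lower quota \citep{ABC17}. Majoritarian portioning followed by the D'Hondt method is house monotone and satisfies EJR \citep{BGPSW24}. Giving all seats to a most approved party is house monotone and Pareto optimal.

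All three demands cannot be met in full. \citet{BF26} recently proved that no committee monotone multiwinner rule satisfies both Pareto optimality and justified representation.\footnote{Their theorem is stated for elections with individual candidates. Its proof does not appear to rely on candidates being scarce, and we regard the bare incompatibility as theirs also in the model studied here.} Their example leaves a group with exactly one quota of voters unrepresented. It does not tell us whether the conflict is a matter of rounding, which costs a seat here and there, or something more serious.

In this paper we measure the conflict, and find that it has an exact description. There is a crude way of being house monotone and efficient: choose a good fractional division of the house, and then draw the seats from it one after another by lot. A voter whose parties hold a fraction $\sigma$ of this division obtains a binomially distributed number of seats. Some voters are unlucky, and if the unlucky ones happen to have a party in common, they form an underrepresented group. A deterministic rule sees the whole profile and can plan ahead, so one would expect it to do much better than this. We show that it cannot.

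More precisely, consider a group with a common party, vote share $\sigma$, and quota $\ell=h\sigma$. Theorem~\ref{thm:limit} says that, for every $h$ and $\sigma$, the average satisfaction that can be guaranteed to such a group is at most the mean of the lowest $\sigma$-fraction of $\Bin(h,\sigma)$. The only assumption besides house monotonicity and Pareto optimality is that the rule becomes proportional as the house size tends to infinity. Theorem~\ref{thm:rule} provides a single deterministic rule that matches this bound asymptotically for small groups. The optimal guarantee $x$ is the solution of
\[
\ell-x-x\ln\frac{\ell}{x}\;=\;(1+o(1))\ln\frac1\sigma ,
\]
up to rounding and for all but astronomically large houses (Corollary~\ref{cor:match}). For example, a group with one percent of the votes can be left without any seat in a house of $458$, whereas our rule represents it in every house of at least $530$.

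We do not settle the best-known open question in this area, namely whether EJR alone is compatible with committee monotonicity when voters approve individual candidates \citep{LS23}. Our negative results depend on Pareto optimality, and our rule depends on parties being able to fill any number of seats.

We proceed as follows. Section~\ref{sec:model} sets up the model and the lottery benchmark. Section~\ref{sec:limit} proves that the benchmark cannot be beaten, and Section~\ref{sec:rule} presents the rule that attains it. Section~\ref{sec:conclusion} collects open questions.

\section{Approval-Based Apportionment and the Lottery Benchmark}
\label{sec:model}

We first describe the setting and the properties of interest, and then the two functions in which our results are expressed. We write $[t]=\{1,\dots,t\}$ and $y^+=\max\{y,0\}$.

\subsection{Party-Approval Rules}

A \emph{profile} $A$ consists of a finite set $N$ of $n$ voters, a finite set $P$ of parties, and a nonempty set $A_i\subseteq P$ of approved parties for each voter $i$. The set of supporters of party $p$ is $N_p=\{i\in N: p\in A_i\}$. A \emph{seat distribution} for house size $h$ is a vector $x=(x_p)_{p\in P}$ of nonnegative integers with sum $h$. The \emph{satisfaction} of voter $i$ is $u_i(x)=\sum_{p\in A_i}x_p$. A \emph{rule} $f$ assigns a seat distribution $f(A,h)$ to every profile $A$ and every house size $h\ge 1$.\footnote{If a rule may return ties and every winning distribution extends to a winning distribution with one more seat, our negative results apply to any nested sequence of winning distributions.}

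\begin{definition}
A rule $f$ is \emph{house monotone} if $f(A,h)_p\le f(A,h+1)_p$ for all $A$, $h$, and $p$. A seat distribution $y$ \emph{dominates} a seat distribution $x$ of the same size if $u_i(y)\ge u_i(x)$ for all voters $i$, with at least one strict inequality. A rule is \emph{Pareto optimal} if it never returns a dominated distribution.
\end{definition}

The two properties interact because a party can be useful in a small house and wasteful in a large one.

\begin{example}\label{ex:triangles}
There are seven voters. For each pair of voters within $\{1,2,3\}$ and each pair within $\{4,5,6\}$ there is a party supported by that pair and by voter $7$. One further party $p$ is supported by voters $3$ and $6$. With three seats, the only way to represent everybody is to elect $p$ together with the parties of the pairs $\{1,2\}$ and $\{4,5\}$. This distribution is undominated. Doubling it gives the satisfactions $(2,2,2,2,2,2,4)$. These are dominated by $(2,2,2,2,2,2,6)$, which is obtained by giving one seat to each party other than $p$.
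\end{example}

\subsection{Measuring Proportionality}

A nonempty group $S\subseteq N$ is \emph{cohesive} if $S\subseteq N_p$ for some party $p$. Its \emph{share} is $|S|/n$, and its average satisfaction is $\bar u(S,x)=\frac1{|S|}\sum_{i\in S}u_i(x)$. We call $S$ \emph{unrepresented} if $\bar u(S,x)=0$. A rule satisfies \emph{EJR} if every cohesive group $S$ always contains a voter with satisfaction at least $\lfloor h|S|/n\rfloor$. For a quantitative comparison of rules we use the following version of the proportionality degree \citep{SLB17,Sko21}.

\begin{definition}
For $h\ge1$ and $\sigma\in(0,1)$, the \emph{guarantee} $d_f(h,\sigma)$ of a rule $f$ is the infimum of $\bar u(S,f(A,h))$ over all profiles $A$ and all cohesive groups $S$ of share at least $\sigma$.
\end{definition}

For instance, the guarantee of PAV is at least $h\sigma-1$ \citep{AEH18}. Our negative results assume only that the shortfall eventually becomes negligible relative to $h$.

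\begin{definition}
A rule $f$ is \emph{asymptotically proportional} if, for every profile $A$ and every cohesive group $S$,
\[
\liminf_{h\to\infty}\frac{\bar u(S,f(A,h))}{h}\ge\frac{|S|}{n}.
\]
It is \emph{weakly asymptotically proportional} if this holds with $\max_{i\in S}u_i(f(A,h))$ in place of $\bar u(S,f(A,h))$.
\end{definition}

No rate of convergence is required. Every rule with $d_f(h,\sigma)\ge h\sigma-o(h)$ for each fixed $\sigma$ is asymptotically proportional, and every rule satisfying EJR is weakly asymptotically proportional.

\subsection{The Lottery Benchmark}

Suppose that each seat is approved by each voter independently with probability $\sigma$. In a large electorate, the least fortunate $\sigma$-fraction of the voters then has the following average satisfaction.

\begin{definition}
Let $X\sim\Bin(h,\sigma)$. The \emph{lottery benchmark} is
\[
\beta(h,\sigma)=\max_{t\in\{0,\dots,h\}}\Bigl(t-\frac{\E(t-X)^+}{\sigma}\Bigr).
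\]
\end{definition}

The maximum is attained at a $\sigma$-quantile of $X$, where the expression equals the mean of the lowest $\sigma$-fraction of the distribution. As a maximum of finitely many continuous functions, $\beta(h,\sigma)$ is continuous in $\sigma$.

\begin{example}
Let $\sigma=1/100$. With single-party ballots, the D'Hondt method gives a party of this share at least its lower quota. The benchmark is considerably smaller (values rounded to two decimals):
\[
\begin{array}{lrrr}\toprule
h & 450 & 500 & 1000\\ \midrule
\lfloor h\sigma\rfloor & 4 & 5 & 10\\
\beta(h,\sigma) & 0 & 0.34 & 2.68\\ \bottomrule
\end{array}
\]
\end{example}

For small $\sigma$, the benchmark is governed by the lower tail of the Poisson distribution. For $\ell>0$ and $0\le x\le\ell$, let
\[
J(x,\ell)=\int_x^\ell\ln\frac{\ell}{t}\,dt=\ell-x-x\ln\frac{\ell}{x},
\]
with $J(0,\ell)=\ell$. This function decreases in $x$ and vanishes at $x=\ell$. For $\Lambda\ge0$, let
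\[
g(\ell,\Lambda)=\min\{x\in[0,\ell]: J(x,\ell)\le\Lambda\}.
\]
Thus $g(\ell,\Lambda)=0$ exactly when $\ell\le\Lambda$. Integrating $1-t/\ell\le\ln(\ell/t)\le(\ell-t)/x$ over $t\in[x,\ell]$ gives, for $0<x\le\ell$,
\begin{equation}\label{eq:J}
\frac{(\ell-x)^2}{2\ell}\le J(x,\ell)\le\frac{(\ell-x)^2}{2x}.
\end{equation}
The first inequality also holds for $x=0$. Hence $g(\ell,\Lambda)\ge\ell-\sqrt{2\ell\Lambda}$, and $\ell-g(\ell,\Lambda)$ is asymptotic to $\sqrt{2\ell\Lambda}$ as $\ell/\Lambda\to\infty$.

\begin{proposition}\label{prop:tail}
For every $\varepsilon\in(0,1)$ there is $\sigma_0>0$ such that, for all $\sigma\le\sigma_0$ and all $h$,
\[
\beta(h,\sigma)\le\bigl\lceil g\bigl(h\sigma,(1-\varepsilon)\ln(1/\sigma)\bigr)\bigr\rceil .
\]
\end{proposition}

The proof is a standard change of measure and is given in Appendix~\ref{app:tail}.

\section{The Lottery Benchmark as a Limit on Proportionality}
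\label{sec:limit}

In this section we construct profiles on which every rule with our properties has to behave like a lottery. The profiles have two kinds of parties. The \emph{large} parties are close to statistically independent sets of voters, so a few of them cannot cover the electorate evenly. The \emph{small} parties are just one voter smaller, and there is one for every set of that size, so they could repair any unevenness. We show that in a very large house a single seat for a small party destroys Pareto optimality. By house monotonicity, small parties then cannot be used in a small house either.\footnote{Setting a family of all sets of a given size against a slightly more efficient family, and finding the domination at a later size, follows \citet{BF26}. Independent sets of voters play the role that independent experts play in lower bounds for online learning \citep{CL06}. What we add is the use of near-copies of the efficient parties, which rules out \emph{every} seat for a small party.}

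\subsection{Profiles with Independent Blocks}

The profile $A(\tau,c,D)$ depends on a rational number $\tau=a/b\in(0,1)$ and on integers $D\ge c\ge2$. We think of $D$ as very large compared to the other parameters.

\paragraph{Voters.} Let $N=[b]^D$ and $n=b^D$. For $j\in[D]$, the \emph{block} $B_j$ consists of the voters whose $j$-th coordinate is at most $a$. Each block has $q=\tau n$ members. For a uniformly random voter $i$, the events $i\in B_j$ are independent and have probability $\tau$.

\paragraph{Parties.} We identify a party with its set of supporters. Let $\gamma=\tau^c$ and $\kappa=\gamma n$, which is an integer. The large parties are all sets $F\subseteq N$ with $|F|=q$ and $|F\setminus B_j|\le\kappa$ for some $j\in[D]$. The small parties are all sets of $q-1$ voters. In particular, every nonempty group of at most $q-1$ voters is cohesive.

\subsection{Pareto Optimality Excludes Small Parties}

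For a seat distribution $x$ and $T\subseteq N$, write $u(T)=\sum_{i\in T}u_i(x)$. Our first result says that if no set of voters is too well off, then the large parties can reproduce the satisfaction of every voter.

We use the matroid partition theorem of \citet{EF65} in the following form. Let $M_1,\dots,M_H$ be matroids on $N$ with rank functions $r_1,\dots,r_H$, and let $(u_i)_{i\in N}$ be nonnegative integers. If $\sum_{i\in T}u_i\le\sum_{s=1}^H r_s(T)$ for all $T\subseteq N$, then there are sets $I_1,\dots,I_H$, with $I_s$ independent in $M_s$, such that each $i$ lies in at least $u_i$ of them. (Apply the usual statement after replacing each $i$ by $u_i$ parallel elements.)

\begin{proposition}\label{prop:dominate}
Let $H$ be a multiple of $D$, and let $x$ be a distribution of $H$ seats in $A(\tau,c,D)$. Suppose that every set $T\subseteq N$ with $\gamma<z<1-\gamma$, where $z=|T|/n$, satisfies
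\begin{equation}\label{eq:hyp}
\frac{u(T)}{Hn}\le\min\{\tau,\;z,\;\tau z+\gamma\}-\frac1{\sqrt D}.
\end{equation}
If $x$ gives a seat to a small party, then $x$ is dominated.
\end{proposition}

\begin{proof}
For $j\in[D]$, let $M_j$ be the matroid whose independent sets have at most $q$ members, of which at most $\kappa$ lie outside $B_j$. Its rank function is
\[
r_j(T)=\min\{q,\;|T|,\;|T\cap B_j|+\kappa\}.
\]
We take $H/D$ copies of each $M_j$, and claim that
\begin{equation}\label{eq:hall}
u(T)\le\frac HD\sum_{j=1}^D r_j(T)\qquad\text{for all }T\subseteq N.
\end{equation}

\paragraph{Step 1.} Suppose that $|T|\le\kappa$ or $|T|\ge n-\kappa$. In the first case $|T\cap B_j|+\kappa\ge|T|$, and in the second case $|T\cap B_j|+\kappa\ge q$. Either way, $r_j(T)=\min\{q,|T|\}$ for all $j$. No party has more than $q$ supporters, so $u(T)\le H\min\{q,|T|\}$, and \eqref{eq:hall} holds.

\paragraph{Step 2.} Suppose that $\kappa<|T|<n-\kappa$, and let $\delta_j=|T\cap B_j|-\tau|T|$. By independence, the vectors $\mathbf 1_{B_j}-\tau\mathbf 1\in\mathbb R^N$ are pairwise orthogonal, and each has squared norm $\tau(1-\tau)n$. The inner product of the $j$-th vector with $\mathbf 1_T$ is $\delta_j$. Bessel's inequality gives $\sum_j\delta_j^2\le\tau(1-\tau)n|T|\le n^2$, and hence $\frac1D\sum_j|\delta_j|\le n/\sqrt D$. Since
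\[
r_j(T)\ge\min\{q,\;|T|,\;\tau|T|+\kappa\}-|\delta_j|,
\]
inequality \eqref{eq:hall} follows from \eqref{eq:hyp}.

\paragraph{Step 3.} By the matroid partition theorem, there are $H$ sets, each independent in some $M_j$, such that every voter $i$ lies in at least $u_i(x)$ of them. Enlarge each set to size $q$ by adding members of its block $B_j$. The resulting sets are large parties. They form a distribution $y$ of $H$ seats with $u_i(y)\ge u_i(x)$ for all $i$. The total satisfaction under $y$ is $Hq$. Under $x$ it is at most $Hq-1$, because $x$ uses a small party. Therefore $y$ dominates $x$.
\end{proof}

Proportionality in the limit provides exactly the evenness that Proposition~\ref{prop:dominate} asks for.

\begin{proposition}\label{prop:nosmall}
Let $f$ be house monotone and Pareto optimal, and fix $\tau$ and $c$. Suppose that
\begin{enumerate}
\item[(i)] $f$ is asymptotically proportional, or
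\item[(ii)] $f$ is weakly asymptotically proportional, $\tau<1/2$, and $c=2$.
\end{enumerate}
Then, for all sufficiently large $D$, the rule $f$ gives no seat to a small party of $A(\tau,c,D)$ at any house size.
\end{proposition}

\begin{proof}
Write $A=A(\tau,c,D)$. We show that if $D$ is large enough, then $x=f(A,H)$ satisfies \eqref{eq:hyp} for all sufficiently large $H$. For such $H$ divisible by $D$, Proposition~\ref{prop:dominate} and Pareto optimality imply that $x$ uses no small party. House monotonicity extends this to all smaller house sizes, and thus to all house sizes.

Throughout, we use that $u(N)\le Hq=H\tau n$. We also use that $A$ has only finitely many cohesive groups. Hence, for large $H$, every cohesive group $S$ has average satisfaction (in case (i)) or maximum satisfaction (in case (ii)) at least $H(|S|-1)/n$.

\paragraph{Case (i).} Let $\mu=\tau H$. The $q-1$ least satisfied voters form a cohesive group, so their average satisfaction is at least $\mu-2H/n$. The same lower bound then holds for every set of at least $q-1$ voters. If $|T|\le n-q+1$, we apply it to $N\setminus T$ and obtain
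\[
u(T)\le n\mu-(n-|T|)\Bigl(\mu-\frac{2H}n\Bigr)\le\mu|T|+2H .
\]
If $|T|>n-q+1$, then the average satisfaction of $T$ is at most that of the $n-q+1$ most satisfied voters. By the bound just shown, this is at most $\mu+2H/(n-q+1)$. In both cases,
\[
\frac{u(T)}{Hn}\le\tau z+\frac{2}{(1-\tau)n}.
\]
For $\gamma<z<1-\gamma$, each of $\tau$, $z$, and $\tau z+\gamma$ exceeds $\tau z$ by at least $\gamma\tau(1-\tau)$. This margin does not depend on $D$, so \eqref{eq:hyp} holds when $D$ is large.

\paragraph{Case (ii).} For $k\le q-1$, the $k$ least satisfied voters form a cohesive group. Consequently, for every $k\in[n]$, the $k$-th smallest satisfaction is at least $H(\min\{k,q\}-2)/n$. Let $\psi(w)=\int_0^w\min\{t,\tau\}\,dt$. Summing over $k\le|U|$ shows that every set $U$ satisfies $u(U)\ge Hn\bigl(\psi(|U|/n)-2/n\bigr)$. With $U=N\setminus T$, we get
\[
\frac{u(T)}{Hn}\le\tau-\psi(1-z)+\frac2n .
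\]
Now let $\gamma<z<1-\gamma$, and recall that $\gamma=\tau^2$. The quantity $\tau-\psi(1-z)$ falls short of $\tau$ by at least $\psi(\gamma)>0$. Since $\psi(w)\ge\tau w-\tau^2/2$ for all $w\ge0$, it is also at most $\tau z+\tau^2/2$. It therefore falls short of $z$ by at least $\tau^2(1/2-\tau)>0$, and of $\tau z+\gamma$ by at least $\tau^2/2$. None of these margins depends on $D$, so \eqref{eq:hyp} again holds when $D$ is large.
\end{proof}

\subsection{Large Parties as Random Draws}

It remains to see what can be achieved with large parties alone. The following theorem is our main negative result.

\begin{theorem}\label{thm:limit}
Let $f$ be house monotone, Pareto optimal, and asymptotically proportional. Then, for all $h\ge1$ and $\sigma\in(0,1)$,
\[
d_f(h,\sigma)\le\beta(h,\sigma).
\]
Moreover, if $(1-\sigma)^h>\sigma$, there is a profile $A$ in which a cohesive group of share at least $\sigma$ is unrepresented in $f(A,h)$.
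\end{theorem}

\begin{proof}
Fix a rational $\tau\in(\sigma,1)$ and $c\ge2$. Choose $D$ so large that Proposition~\ref{prop:nosmall} applies and $(q-1)/n\ge\sigma$. Let $x=f(A(\tau,c,D),h)$.

\paragraph{Step 1.} The seats of $x$ go to large parties $F_1,\dots,F_h$, listed with repetitions. For each $s\in[h]$, choose a block $B_{j(s)}$ with $|F_s\setminus B_{j(s)}|\le\gamma n$. Let $Y_i=|\{s\in[h]: i\in B_{j(s)}\}|$. Then
\begin{equation}\label{eq:close}
\sum_{i\in N}\bigl(u_i(x)-Y_i\bigr)^+\le h\gamma n .
\end{equation}
Let $Y$ be the value of $Y_i$ at a uniformly random voter. As the blocks are independent, $Y$ is distributed as $\sum_{k=1}^h m_k\xi_k$. Here $\xi_1,\dots,\xi_h$ are independent Bernoulli variables with mean $\tau$, and the $m_k$ are the multiplicities of the chosen blocks, padded with zeros, so that $\sum_k m_k=h$.

\paragraph{Step 2.} We show that repeating blocks does not help. Let $X=\sum_k\xi_k\sim\Bin(h,\tau)$, and let $\pi$ be a uniformly random permutation of $[h]$, independent of the $\xi_k$. The variable $Y'=\sum_k m_k\xi_{\pi(k)}$ has the same distribution as $Y$, and $\E[Y'\mid\xi_1,\dots,\xi_h]=X$. Jensen's inequality yields $\E(t-Y)^+\ge\E(t-X)^+$ for all $t$.

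Let $t\in\{0,\dots,h\}$ be the $q$-th smallest of the numbers $Y_i$. The sum of the $q$ smallest of them is $qt-\sum_{i\in N}(t-Y_i)^+$. Their average is therefore
\[
t-\frac{\E(t-Y)^+}{\tau}\le t-\frac{\E(t-X)^+}{\tau}\le\beta(h,\tau).
\]

\paragraph{Step 3.} Let $S$ consist of $q-1$ voters with the smallest values $Y_i$. This group is cohesive and has share at least $\sigma$. By Step~2 and \eqref{eq:close},
\[
d_f(h,\sigma)\le\bar u(S,x)\le\beta(h,\tau)+\frac{h\gamma}{\sigma}.
\]
Letting $c\to\infty$ makes $\gamma=\tau^c$ vanish. Letting $\tau\to\sigma$ afterwards proves the first claim.

For the second claim, note that $\Pr[Y=0]\ge(1-\tau)^h$. By \eqref{eq:close}, the fraction of voters with $u_i(x)=0$ is at least
\begin{equation}\label{eq:zero}
(1-\tau)^h-h\gamma .
\end{equation}
If $(1-\sigma)^h>\sigma$, we can choose $\tau$ and $c$ so that \eqref{eq:zero} exceeds $\tau$. Any $q-1$ of these voters then form the required group.
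\end{proof}

EJR makes a promise only to the most satisfied member of a group. The threshold for a first seat is nevertheless almost the same.

\begin{theorem}\label{thm:weak}
Let $f$ be house monotone, Pareto optimal, and weakly asymptotically proportional. Let $\ell=h\sigma$, and suppose that $\ell+\ln(1+\ell)+1\le\ln(1/\sigma)$. Then there is a profile $A$ in which a cohesive group of share at least $\sigma$ is unrepresented in $f(A,h)$.
\end{theorem}

\begin{proof}
The assumption implies $\sigma<1/2$ and $\ell<\ln(1/\sigma)\le(1-\sigma)/\sigma$. Hence $\ell/(1-\sigma)<\ell+1$, and
\[
(1-\sigma)^h\ge e^{-\ell/(1-\sigma)}>e^{-\ell-1}\ge\sigma(1+\ell)=\sigma+h\sigma^2 .
\]
Choose a rational $\tau\in(\sigma,1/2)$ with $(1-\tau)^h>\tau+h\tau^2$, and let $c=2$. For large $D$, case (ii) of Proposition~\ref{prop:nosmall} shows that $f$ uses only large parties of $A(\tau,2,D)$. As in the previous proof, the fraction of voters with satisfaction zero is at least \eqref{eq:zero}, which exceeds $\tau$. Any $q-1$ of these voters form a cohesive group, whose share is at least $\sigma$ when $D$ is large.
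\end{proof}

In particular, the incompatibility with EJR cannot be removed by discounting a bounded number of seats.

\begin{corollary}
Let $f$ be house monotone, Pareto optimal, and weakly asymptotically proportional. For every integer $\ell\ge1$, there is an election in which $f$ leaves a cohesive group with at least $\ell$ quotas unrepresented.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:weak} with $\sigma=\ell/h$ and $h$ sufficiently large.
\end{proof}

\section{Apportionment by Lot without Chance}
\label{sec:rule}

We now construct a deterministic rule that does as well as the lottery, for all house sizes and all groups at once.

\subsection{Nash Portioning}

A \emph{Nash portioning} is a probability distribution $r$ on $P$ that maximizes $\sum_{i\in N}\ln\rho_i$, where $\rho_i=\sum_{p\in A_i}r_p$. We fix one for each profile, and let $P^+=\{p\in P: r_p>0\}$. All $\rho_i$ are positive, and the first-order conditions read
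\begin{equation}\label{eq:kkt}
\sum_{i\in N_p}\frac1{\rho_i}\le n\quad\text{for all }p\in P,\qquad\text{with equality for }p\in P^+ .
\end{equation}
The following two consequences are well known \citep[see][]{ABM20}.

\begin{proposition}\label{prop:nash}
A seat distribution that uses only parties in $P^+$ is undominated. Every cohesive group $S$ satisfies $\frac1{|S|}\sum_{i\in S}\rho_i\ge|S|/n$.
\end{proposition}

\begin{proof}
By \eqref{eq:kkt}, every distribution $y$ of $h$ seats satisfies $\sum_i u_i(y)/\rho_i\le hn$, with equality if $y$ uses only $P^+$. This gives the first claim. For the second, the arithmetic mean of the $\rho_i$ over $S$ is at least their harmonic mean, which is at least $|S|/n$ by \eqref{eq:kkt}.
\end{proof}

In Example~\ref{ex:triangles}, the uniform distribution on the six parties other than $p$ satisfies \eqref{eq:kkt}. The party $p$ is thus never used, although it is needed to represent everybody with three seats.

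\subsection{The Derandomized Nash Lottery}

Instead of drawing each seat from $r$, we choose it so as to keep a measure of collective bad luck small. Let $\nu$ be the probability measure on $(0,1]$ that has mass $1/2$ at $\theta=1$ and density $1/(2\theta\ln^2(e/\theta))$ on $(0,1)$. For $u,t\ge0$, define
\[
\varphi(u,t)=\int(1-\theta)^u e^{\theta t}\,d\nu(\theta),
\]
with the convention $0^0=1$. The value $\varphi(u,t)$ is large when a voter who expected $t$ seats has obtained only $u$.\footnote{Mixing exponential supermartingales in this way goes back to \citet{Rob70}. Closely related mixtures are used for quantile regret bounds by \citet{KE15}. Replacing a random choice by the minimization of such a quantity is the method of pessimistic estimators \citep{Rag88}.}

\begin{definition}
The \emph{derandomized Nash lottery} ($\DNL$) starts with the empty distribution $x^0$. For $h=1,2,\dots$, it obtains $x^h$ from $x^{h-1}$ by giving one more seat to a party in $P^+$, chosen so as to minimize
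\[
\Phi_h=\frac1n\sum_{i\in N}\varphi\bigl(u_i(x^h),\,h\rho_i\bigr).
\]
Ties are broken by a fixed order of the parties. For house size $h$, the rule returns $x^h$.
\end{definition}

\begin{theorem}\label{thm:rule}
$\DNL$ is house monotone, Pareto optimal, and asymptotically proportional. Let $S$ be a cohesive group of share at least $\sigma\in(0,1]$, let $\ell=h\sigma$, and put
\[
K=\ln(1/\sigma)+2+2\ln\ln(e+e\ell).
\]
Then
\[
\bar u(S,x^h)\ge g\bigl(\ell,\,K+\ln(2K)\bigr).
\]
Moreover, if $\ell\ge\ln(2/\sigma)$, then some member of $S$ approves a seat of $x^h$.
\end{theorem}

\begin{proof}
House monotonicity holds by construction, and Pareto optimality follows from Proposition~\ref{prop:nash}. We prove the guarantee in three steps. Write $\bar u=\bar u(S,x^h)$.

\paragraph{Step 1.} We show that $\Phi_h\le1$ for all $h$. We have $\Phi_0=\varphi(0,0)=1$. Suppose that the $h$-th seat were drawn at random according to $r$. Voter $i$ would approve it with probability $\rho_i$. For each $\theta$, the term $(1-\theta)^{u_i(x^{h-1})}e^{\theta(h-1)\rho_i}$ would then be multiplied, in expectation, by
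\[
(1-\theta\rho_i)\,e^{\theta\rho_i}\le1 .
\]
The expected value of $\Phi_h$ would thus be at most $\Phi_{h-1}$. The party chosen by the rule does at least as well.

\paragraph{Step 2.} We show that
\begin{equation}\label{eq:phi}
\varphi(\bar u,\ell)\le1/\sigma .
\end{equation}
By Jensen's inequality and Proposition~\ref{prop:nash}, every $\theta\in(0,1)$ satisfies
\[
\frac1{|S|}\sum_{i\in S}(1-\theta)^{u_i(x^h)}e^{\theta h\rho_i}\ge(1-\theta)^{\bar u}e^{\theta\ell}.
\]
This also holds for $\theta=1$: the right-hand side is zero unless $\bar u=0$, and in that case all $u_i(x^h)$ with $i\in S$ are zero and Jensen's inequality applies again. Integrating with respect to $\nu$ and using Step~1, we obtain $\frac{|S|}n\varphi(\bar u,\ell)\le\Phi_h\le1$, which implies \eqref{eq:phi}.

Since $\varphi(0,\ell)>e^\ell/2$, inequality \eqref{eq:phi} rules out $\bar u=0$ when $\ell\ge\ln(2/\sigma)$. This is the last claim of the theorem.

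\paragraph{Step 3.} If $\bar u\ge\ell$, there is nothing to prove. Otherwise let $J=J(\bar u,\ell)$. We need to show that $J\le K+\ln(2K)$, and since $K\ge2$ we may assume $J\ge2$.

The function $G(\theta)=\theta\ell+\bar u\ln(1-\theta)$ is concave. (For $\bar u=0$ it is simply $\theta\ell$.) It satisfies $G(0)=0$ and $G(\theta^*)=J$, where $\theta^*=1-\bar u/\ell$. Hence $G\ge J-1$ on the interval
\[
I=\bigl[(1-1/J)\,\theta^*,\;\theta^*\bigr].
\]
Because $J\le\ell-\bar u=\theta^*\ell$, every $\theta\in I$ satisfies $\theta\ge\theta^*/2\ge1/\ell$. The density of $\nu$ on $I$ is therefore at least $1/(2\theta^*\ln^2(e\ell))$. The length of $I$ is $\theta^*/J$. Together with \eqref{eq:phi}, this yields
\[
\frac1\sigma\ge\varphi(\bar u,\ell)\ge\frac{e^{J-1}}{2J\ln^2(e\ell)} .
\]
Taking logarithms gives $J-\ln J\le K$. As $\ln J\le J/2$, we get $J\le2K$, and hence $J\le K+\ln(2K)$.

\medskip
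Finally, fix a profile and a cohesive group $S$, and take $\sigma=|S|/n$. Then $K=O(\ln\ln h)$, and \eqref{eq:J} gives $\bar u\ge h\sigma-O(\sqrt{h\ln\ln h})$. So the rule is asymptotically proportional.
\end{proof}

Combining the results of the last two sections, we obtain the optimal guarantee.

\begin{corollary}\label{cor:match}
For every $\varepsilon\in(0,1)$ there is $\sigma_0>0$ with the following property. Let $\sigma\le\sigma_0$, and let $h$ be such that $\ell=h\sigma$ satisfies $\ln(e+e\ell)\le\sigma^{-\varepsilon/4}$. Then
\[
g\bigl(\ell,(1+\varepsilon)\ln(1/\sigma)\bigr)\le d_{\DNL}(h,\sigma)\le\sup_f d_f(h,\sigma)\le\bigl\lceil g\bigl(\ell,(1-\varepsilon)\ln(1/\sigma)\bigr)\bigr\rceil,
\]
where $f$ ranges over all house monotone, Pareto optimal, and asymptotically proportional rules.
\end{corollary}

\begin{proof}
The condition on $h$ gives $K\le(1+\varepsilon/2)\ln(1/\sigma)+2$. Thus $K+\ln(2K)\le(1+\varepsilon)\ln(1/\sigma)$ for small $\sigma$. The first two inequalities now follow from Theorem~\ref{thm:rule}, and the third from Theorem~\ref{thm:limit} and Proposition~\ref{prop:tail}.
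\end{proof}

When $\ell$ is much larger than $\ln(1/\sigma)$, and within the range of the corollary, the optimal shortfall from the quota is thus $(\sqrt2+o(1))\sqrt{\ell\ln(1/\sigma)}$ as $\sigma\to0$. For the first seat our bounds are sharper still. Theorem~\ref{thm:limit} yields an unrepresented group whenever $\ell\le(1-\sigma)\ln(1/\sigma)$, because then $(1-\sigma)^h>e^{-\ell/(1-\sigma)}\ge\sigma$. Theorem~\ref{thm:rule} excludes such a group whenever $\ell\ge\ln(2/\sigma)$. The threshold is therefore $\ln(1/\sigma)+O(1)$ quotas.

If an extension of the D'Hondt method in the sense of \citet{BLS18} is desired, one can replace $\DNL$ by that method on profiles in which every voter approves one party. House monotonicity and Pareto optimality are unaffected. The guarantee also persists, since the D'Hondt method respects lower quota and $J(\lfloor\ell\rfloor,\ell)<1$.

\section{Conclusion}
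\label{sec:conclusion}

With single-party ballots, proportionality, house monotonicity, and efficiency come together in the D'Hondt method. With approval ballots, a rule that keeps the last two properties can guarantee only the proportionality of a lottery, and we have given a deterministic rule that guarantees essentially that much. Rounding errors of less than one seat are replaced by fluctuations of the order of the square root of the quota, and the price of a first seat rises from one quota to about $\ln(1/\sigma)$ quotas.

Our profiles have very many parties and very long ballots. Some such feature is needed. Applying the D'Hondt method to a Nash portioning is house monotone and Pareto optimal, and gives voter $i$ more than $h\rho_i-|A_i|$ seats, so the shortfall is smaller than the length of the longest ballot. It would be interesting to find the optimal guarantee as a function of this length. We also leave open whether the term $\ln\ln(e+e\ell)$ in Theorem~\ref{thm:rule} can be removed, and what the optimal guarantee is under weak Pareto optimality, which is compatible with justified representation \citep{BF26}. Finally, the compatibility of EJR with committee monotonicity in elections with individual candidates remains unresolved.

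\appendix

\section{The Lottery Benchmark Follows the Poisson Tail}
\label{app:tail}

Here we prove Proposition~\ref{prop:tail}. We use the fact that a binomial variable with mean $m$ is at most $\lceil m\rceil$ with probability at least $1/2$ \citep{KB80}.

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Let $\ell=h\sigma$, $L=\ln(1/\sigma)$, $x=\lceil g(\ell,(1-\varepsilon)L)\rceil$, and $X\sim\Bin(h,\sigma)$. It suffices to show that $\Pr[X\le x]\ge\sigma$. Indeed, this gives $\E(t-X)^+\ge\sigma(t-x)^+$ for every $t$, and hence $\beta(h,\sigma)\le x$.

Assume that $\sigma\le\min\{\varepsilon,1/2\}$. If $x\ge\ell$, then $\Pr[X\le x]\ge1/2\ge\sigma$. If $x=0$, then $\ell\le(1-\varepsilon)L$, and so $\Pr[X=0]\ge e^{-\ell/(1-\sigma)}\ge\sigma$.

It remains to consider $1\le x<\ell$. Here $J=J(x,\ell)\le(1-\varepsilon)L$. Let $X'\sim\Bin(h,x/h)$, which has mean $x$ and variance at most $x$. By the fact quoted above and Chebyshev's inequality,
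\[
\Pr\bigl[x-2\sqrt x\le X'\le x\bigr]\ge\tfrac14 .
\]
Put $\lambda=\ln(\ell/x)$ and $\lambda'=\ln\frac{h-x}{h-\ell}$, and note that $0<\lambda'\le\frac{\ell-x}{h-\ell}$. For every $k\in\{0,\dots,h\}$,
\[
\ln\frac{\Pr[X=k]}{\Pr[X'=k]}=x\lambda-(h-x)\lambda'-(x-k)(\lambda+\lambda').
\]
We estimate the terms using $(\ell-x)^2\le2\ell J$ from \eqref{eq:J}, together with $\frac{\ell}{h-\ell}=\frac{\sigma}{1-\sigma}$. First, $x\lambda=\ell-x-J$ and
\[
(h-x)\lambda'\le(\ell-x)+\frac{(\ell-x)^2}{h-\ell}\le(\ell-x)+\frac{2\sigma}{1-\sigma}\,J .
\]
Second, $J=x(e^\lambda-1-\lambda)\ge x\lambda^2/2$, so that $\sqrt x\,\lambda\le\sqrt{2J}$. Third,
\[
\sqrt x\,\lambda'\le\frac{\sqrt\ell\,\sqrt{2\ell J}}{h-\ell}=\frac{\sigma}{1-\sigma}\sqrt{2J}.
\]
Summing the likelihood ratio bound over $x-2\sqrt x\le k\le x$ therefore gives
\[
\Pr[X\le x]\ge\frac14\exp\Bigl(-\frac{1+\sigma}{1-\sigma}\,J-\frac{2\sqrt{2J}}{1-\sigma}\Bigr).
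\]
Since $J\le(1-\varepsilon)L$, the right-hand side is at least $e^{-L}=\sigma$ once $\sigma$ is below a constant that depends only on $\varepsilon$.
\end{proof}

\end{document}
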